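\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Testing for transitivity under unrestricted unobserved homophily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network can be rich in triangles because links form in groups of three, or because similar agents link independently. We determine, up to logarithms, when one observed network can separate these explanations if similarity is unobserved and of arbitrary form. In the model of links and triangles with $n$ agents, expected degrees at most $D$, and link probabilities at most $p$, the number of jointly formed triangles needed for detection is $\min\{npD^{3/2},nD\}$. A simple spectral test attains this boundary. Below it, we construct homophily that no test can distinguish from triangle formation. For bounded graphons, a constant share of triangle-formed links is detectable up to degree $n^{2/3}$ and can be hidden beyond it.
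\end{abstract}

\section{Introduction}

In most social and economic networks, two agents with a common neighbor are unusually likely to be linked. One explanation is transitivity: the three links of a triangle form together. Another is homophily: links form independently, but agents sort on characteristics that the researcher does not see. The distinction matters for policy, because only under the first explanation does one link depend on another. Available tests deal with homophily by giving it a low-dimensional parametric form, or by observing the network repeatedly. To our knowledge, it has remained open how much can be learned from a single network when homophily has no such form.

We answer this question in the model of links and triangles of \citet{BJR} and \citet{CJ}. There are $n$ agents. Every set $S$ of two or three agents holds a meeting with some probability $\pi_S$, and two agents are linked if they have met:
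\begin{equation}\label{eq:model}
A_{ij}=\max_{S\supseteq\{i,j\}}Z_S\quad(i\ne j),\qquad Z_S\sim\text{Bernoulli}(\pi_S)\ \text{independently}.
\end{equation}
Only the adjacency matrix $A$, which has zero diagonal, is observed. The probabilities $\pi=(\pi_S)$ are unknown and may depend in any way on latent characteristics, on which we condition. The parameter of interest is the expected number of jointly formed triangles,
\[
\tau:=\sum_{|S|=3}\pi_S .
\]
The null hypothesis $\tau=0$ says that links are independent. We suppose that expected degrees are at most $D$ and that link probabilities are at most $p$.

Our statistic is computed in two steps. We project the leading eigenvectors of $A$ out of both its rows and its columns, and we then count signed triangles in what remains. The first step cannot recover the link probabilities in this generality, and it does not have to. The heterogeneity that it misses has small eigenvalues, and these enter the count through their cubes.

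We prove two results. First, the test is valid under arbitrary homophily and has power once $\tau$ exceeds a constant multiple of $npD^{3/2}$. Homophily alone can generate order $npD^2$ triangles, so the test detects a fraction $D^{-1/2}$ of that number. Second, no test has nontrivial power when $\tau$ is of smaller order than $\min\{npD^{3/2}/\log^2n,\,nD\}$. Since $\tau$ is always below $nD$, the two explanations can be separated when $p\sqrt D$ is small, and can be confounded even for $\tau$ of order $nD$ when $p\sqrt D\ge\log^2n$. Both results hold more generally for heterogeneity of effective rank $r$, with $r$ in place of $np$. Up to logarithms, each latent dimension can hide $D^{3/2}$ triangles.

One related strand of work restricts the heterogeneity. \citet{PG} test for strategic interaction while allowing for degree heterogeneity and homophily on observables. \citet{Lei} and \citet{JKTW} test the fit of block models and their variants. The latter paper uses cycle counts of residuals with a fixed number of communities, and its statistic is the closest to ours. Signed triangle counts were introduced by \citet{BDER} for an Erd\H{o}s--R\'enyi null, and \citet{BGP} study Erd\H{o}s--R\'enyi graphs with added triangles. \citet{Peixoto} separates block structure from triadic closure by Bayesian methods. None of these papers gives a test that is valid for all matrices of link probabilities.

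A second strand leaves the heterogeneity unrestricted. \citet{Graham} does so in a dynamic model and needs several observations of the network. For a single network, \citet{CMST} bound the number of triangles that independent links can generate. A test that compares the raw triangle count with its largest null value needs $\tau$ of order $npD^2$, which is $\sqrt D$ times our boundary.

Our lower bound combines moment matching between priors \citep{LNS,WY} with the fact that a weak latent community structure cannot be reliably detected \citep{MNS}. The new difficulty is that many such structures must be superposed, and that together they must imitate a model with dependent links. We handle this by comparing the two models one latent component at a time, along a path of Poisson processes.

Section~\ref{sec:est} presents the statistic. Section~\ref{sec:th} states the assumptions, the upper and lower bounds, and their consequences. Section~\ref{sec:conc} discusses what is left open. The proofs of the lemmas and theorems are in the Appendix.

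\section{Two-step estimation and orthogonality}\label{sec:est}

Let $W:=\E[A]$ and $U:=A-W$. We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms. For a symmetric matrix $B$, let $B^\circ$ be $B$ with its diagonal set to zero, and let
\[
T(B):=\sum_{i<j<k}B_{ij}B_{jk}B_{ik}=\tfrac16\tr\big((B^\circ)^3\big).
\]

\subsection{Two-step estimation}

\paragraph{Step 1 (Two-way projection).} Set $\eta:=(C_0+1)\sqrt D$, where $C_0$ is the universal constant of Lemma~\ref{lm:norm} below. Let $\widehat\Pi$ be the orthogonal projection on the eigenvectors of $A$ whose eigenvalues exceed $\eta$ in absolute value. Compute the residual matrix
\[
\widehat U:=(I-\widehat\Pi)A(I-\widehat\Pi).
\]
Thus $A-\widehat U$ is a singular value thresholding estimator of $W$, as in \citet{Chatterjee}.

\paragraph{Step 2 (Residual triangle count).} The statistic is $\widehat\tau:=T(\widehat U)$, and the null hypothesis is rejected when it is large.

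\medskip
The procedure requires one eigendecomposition and no sample splitting.

\subsection{Why the first step matters little}

Write $W=W_1+W_2$, where $W_1$ collects the eigenvalues of $W$ that exceed $\sqrt D$ in absolute value, and let $V:=W_2^\circ$. An oracle who subtracts $W_1$ from $A$ would compute
\begin{equation}\label{eq:expand}
T(U+V)=T(U)+\tfrac12\tr(U^2V)+\tfrac12\tr(UV^2)+\tfrac16\tr(V^3).
\end{equation}
Under the null hypothesis, the first three terms have mean zero. For the second term, this is because $V$ has zero diagonal. The bias is therefore a sum of products of three approximation errors, and it is at most $\|V\|\|V\|_F^2/6$. Moments whose bias is a product of first-step errors are the basis of double machine learning \citep{DML}, and \citet{BM} apply them to two-way residuals in panel data.

The dependence between the two steps is handled by a deterministic argument. The feasible and oracle residuals both have norm $O(\sqrt D)$, and their difference has low rank. Each unit of rank then changes $T$ by $O(D^{3/2})$.

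\section{Theory}\label{sec:th}

Section~\ref{sec:ass} defines the parameter space. Sections~\ref{sec:up} and~\ref{sec:low} give the upper and lower bounds, and Section~\ref{sec:bd} combines them.

\subsection{Assumptions}\label{sec:ass}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $W$. Its effective rank is
\begin{equation}\label{eq:erank}
r_D(W):=\sum_{j=1}^n\min\Big\{1,\frac{\lambda_j^2}{D}\Big\}=\min_{B}\Big\{\rank(B)+\frac{\|W-B\|_F^2}{D}\Big\},
\end{equation}
where the equality follows from the Eckart--Young theorem.

\begin{Assumption}[Links and degrees]\label{as:deg}
For all $i,j$, $W_{ij}\le p$ and $\sum_{k}W_{ik}\le D$.
\end{Assumption}

\begin{Assumption}[Heterogeneity]\label{as:het}
$r_D(W)\le r$.
\end{Assumption}

Some bound on link probabilities is unavoidable. If they may equal zero or one, every graph is a sure outcome of an independent-link model. Assumption~\ref{as:deg} allows $p$ to be much larger than $D/n$, as happens when agents link mostly within small latent neighborhoods.

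Assumption~\ref{as:het} is void when $r=np$, because Assumption~\ref{as:deg} gives $\|W\|_F^2\le npD$. This is the case of unrestricted homophily. Smaller values of $r$ let the researcher use prior knowledge. A block model with $k$ blocks has $r_D(W)\le2k$. If $W_{ij}=pf(\alpha_i,\alpha_j)$ for a Lipschitz function $f$ of types in $[0,1]^d$, and $D=np$, then grouping the types on a grid gives $r_D(W)=O(D^{d/(d+2)})$. No condition is placed on eigenvalue gaps or on how triangles are distributed across agents.

\begin{Assumption}[Ranges]\label{as:range}
$\log^3n\le D\le np$, $p\le1/4$, and $2\le r\le np$.
\end{Assumption}

Assumption~\ref{as:range} covers degrees from polylogarithmic to linear in $n$. We let $\Theta$ be the set of all $\pi$ that satisfy Assumptions~\ref{as:deg} and~\ref{as:het}. For $\pi\in\Theta$ and every pair $e$,
\begin{equation}\label{eq:sumpi}
\sum_{S\supseteq e}\pi_S\le-\log(1-W_e)\le2W_e\le\tfrac12 .
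\end{equation}
Summing over pairs shows that $\tau\le nD/3$. The minimax risk of testing is
\[
\mathcal R(\tau_0):=\inf_\phi\Big\{\sup_{\pi\in\Theta:\,\tau=0}\E_\pi[\phi(A)]+\sup_{\pi\in\Theta:\,\tau\ge\tau_0}\E_\pi[1-\phi(A)]\Big\},
\]
where $\phi$ ranges over all $[0,1]$-valued functions and an empty supremum is zero.

\subsection{Upper bound}\label{sec:up}

The first result shows that triangle formation does not change the order of the noise.

\begin{Lemma}\label{lm:norm}
Let Assumptions~\ref{as:deg} and~\ref{as:range} hold. There is a universal constant $C_0$ such that $\Pr(\|U\|>C_0\sqrt D)\le6/D$.
\end{Lemma}

The statistic $\widehat\tau$ estimates $\widetilde\tau:=\E[T(U)]$, which is comparable to $\tau$ and is equivalent to it when $p\to0$.

\begin{Theorem}\label{th:up}
Let Assumptions~\ref{as:deg}--\ref{as:range} hold. There are universal constants $C_1,C_2$ such that the following holds for every $\varepsilon\in(0,1)$.
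\begin{enumerate}[(i)]
\item We have $(1-2p)(1-p)^3\tau\le\widetilde\tau\le\tau$ and, with probability at least $1-\varepsilon-6/D$,
\[
|\widehat\tau-\widetilde\tau|\le C_1\varepsilon^{-1/2}\big(rD^{3/2}+\sqrt{rD\tau}\big).
\]
\item The test that rejects when $\widehat\tau>C_1\varepsilon^{-1/2}rD^{3/2}$ has size at most $\varepsilon+6/D$. Its power is at least $1-\varepsilon-6/D$ whenever $\tau\ge C_2\varepsilon^{-1}rD^{3/2}$.
\end{enumerate}
\end{Theorem}

\subsection{Lower bound}\label{sec:low}

Homophily that produces triangles usually produces longer cycles too. One might hope to use those cycles, or the full likelihood, to remove the bias in \eqref{eq:expand}. The next theorem shows that at most logarithmic factors can be gained.

\begin{Theorem}\label{th:low}
For every $\varepsilon\in(0,1)$, there are constants $c_\varepsilon>0$ and $n_\varepsilon$ such that, if $n\ge n_\varepsilon$ and Assumption~\ref{as:range} holds, then $\mathcal R(\tau_0)\ge1-\varepsilon$ for all
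\[
\tau_0\le c_\varepsilon\min\Big\{\frac{rD^{3/2}}{\log r},\ \frac{npD^{3/2}}{\log r\,\log n},\ nD\Big\}.
\]
\end{Theorem}

In the proof, agents carry many binary traits, each of which slightly raises or lowers the probability of a link between agents who share it. A trait of strength $u$ contributes to a subgraph with $j$ edges in proportion to $u^j$. We choose the distributions of strengths under the two hypotheses so that they agree for $4\le j\le\lceil\log_2r\rceil+2$ and differ for $j=3$. The difference is exactly offset by triangle formation. Triangles also affect the mean and dispersion of degrees, and we offset this with degree heterogeneity. When $D=np$, all triples meet with the same probability in the construction, so the lower bound holds even against homogeneous triangle formation.

\subsection{The detection boundary}\label{sec:bd}

The next two corollaries follow directly from Theorems~\ref{th:up} and~\ref{th:low}, together with $r\le np$ and $\tau\le nD/3$. Limits are taken as $n\to\infty$, and all parameters may depend on $n$.

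\begin{Corollary}\label{cor:rate}
Let Assumption~\ref{as:range} hold and set $\tau^*:=\min\{rD^{3/2},nD\}$. Then $\mathcal R(\tau_0)\to0$ if $\tau_0/\tau^*\to\infty$, and $\mathcal R(\tau_0)\to1$ if $\tau_0=o(\tau^*/\log^2n)$. If $r$ is bounded, the factor $\log^2n$ can be removed.
\end{Corollary}

\begin{Corollary}[Unrestricted homophily]\label{cor:share}
Let Assumption~\ref{as:range} hold with $r=np$.
\begin{enumerate}[(i)]
\item If $p\sqrt D\to0$, then $\mathcal R(cnD)\to0$ for every fixed $c>0$.
\item If $p\sqrt D\ge\log^2n$, then $\mathcal R(c_\varepsilon nD)\ge1-\varepsilon$ for all $n\ge n_\varepsilon$.
\end{enumerate}
\end{Corollary}

Bounded graphon models, without any smoothness, correspond to $p=D/n$. The boundary is then $\min\{D^{5/2},nD\}$. If $D=o(n^{2/3})$, triangle formation is detectable even when it accounts for a vanishing share of the links. If $D\ge n^{2/3}\log^{4/3}n$, it can account for a constant share and go undetected.

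\section{Conclusion}\label{sec:conc}

One network is enough to separate triangle formation from arbitrary unobserved homophily, provided that link probabilities are small relative to $D^{-1/2}$. A residual triangle count does so at the optimal rate up to logarithms. Our bounds differ by a factor of at most $\log^2n$, and we have not determined the exact logarithmic term. The results concern model~\eqref{eq:model}. They do not cover equilibrium models of strategic link formation, for which the boundary remains to be found.

\appendix
\begin{center}\Large\bf Appendix\end{center}

Throughout, $e$ denotes an unordered pair of agents, and $x\lesssim y$ means $x\le Cy$ for a universal constant $C$.

\section{Proof of Lemma \ref{lm:norm}}

We bound the mean of $\|U\|$ and then its variance.

\paragraph{Step 1.} We first reduce to matrices with independent entries. Fix an order on the sets $S$. Telescoping the difference $U_e=\prod_{S\supseteq e}(1-\pi_S)-\prod_{S\supseteq e}(1-Z_S)$ gives
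\[
U_e=\sum_{S\supseteq e}c_{S,e}(Z_S-\pi_S),\qquad c_{S,e}:=\prod_{S'\supseteq e,\,S'<S}(1-Z_{S'})\prod_{S'\supseteq e,\,S'>S}(1-\pi_{S'}).
\]
Each $c_{S,e}$ lies in $[0,1]$ and depends only on variables preceding $Z_S$. Label the pairs in a triple $S$ as $e_1(S),e_2(S),e_3(S)$. For a pair $S$, set $e_1(S)=S$ and leave $e_2(S),e_3(S)$ undefined. Let $J_e$ be the adjacency matrix of the single edge $e$. Then $U=U^{(1)}+U^{(2)}+U^{(3)}$, where
\[
U^{(a)}:=\sum_Sc_{S,e_a(S)}(Z_S-\pi_S)J_{e_a(S)}.
\]
For a fixed matrix $B$, the function $c\mapsto\E\|B+c(Z_S-\pi_S)J_e\|$ is convex. By Jensen's inequality it is minimized at zero, so it is nondecreasing on $[0,1]$. Replace the coefficients in $U^{(a)}$ by one, from the last to the first. When $S$ is treated, neither its coefficient nor any other term depends on $Z_S$, so the expected norm does not decrease. Hence $\E\|U^{(a)}\|\le\E\|N\|$, where $N$ is the symmetric matrix with independent centered entries
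\[
N_e:=\sum_{S:\,e_a(S)=e}(Z_S-\pi_S).
\]

\paragraph{Step 2.} We now bound $\E\|N\|$. Theorem~1.1 of \citet{BvH} states that a symmetric matrix with entries $b_{ij}g_{ij}$, where the $b_{ij}$ are fixed and the $g_{ij}$ are independent standard normal, has expected norm $\lesssim\max_i(\sum_jb_{ij}^2)^{1/2}+\sqrt{\log n}\max_{i,j}|b_{ij}|$. Gaussian symmetrization and conditioning on $N$ yield
\[
\E\|N\|\lesssim\Big(\E\max_i\sum_jN_{ij}^2\Big)^{1/2}+\Big(\log n\;\E\max_eN_e^2\Big)^{1/2}.
\]
By \eqref{eq:sumpi}, $\E e^{|N_e|}\le e^{1/2}e^{(e-1)/2}\le4$, so $\E\max_eN_e^2\lesssim\log^2n$. Lemma~9 of \citet{CCK} states that independent vectors $x_e\in[0,\infty)^n$ satisfy
\[
\E\max_i\sum_ex_{e,i}\lesssim\max_i\sum_e\E x_{e,i}+\log n\;\E\max_{e,i}x_{e,i}.
\]
With $x_{e,i}=N_e^2\one\{i\in e\}$ and $\E N_e^2\le2W_e$, this gives $\E\max_i\sum_jN_{ij}^2\lesssim D+\log^3n$. By Assumption~\ref{as:range}, $\E\|U\|\le(C_0-1)\sqrt D$ for a universal $C_0$.

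\paragraph{Step 3.} Let $x$ be a unit vector with $|x^\top Ux|=\|U\|$. Let $A'_S$ be the adjacency matrix obtained when $Z_S$ is replaced by an independent copy. Since $S$ contains at most three pairs,
\[
\big(\|U\|-\|A'_S-W\|\big)_+^2\le12\sum_{\{i,j\}\subseteq S}x_i^2x_j^2\,\one\{(A'_S)_{ij}\ne A_{ij}\}.
\]
Fix $e$ and condition on all the $Z_S$. If $A_e=1$, at most one set $S$ can change $A_e$. If $A_e=0$, the probabilities of a change sum to at most $1/2$ over $S$, by \eqref{eq:sumpi}. The Efron--Stein inequality \citep[Theorem~3.1]{BLM} and $\sum_{i<j}x_i^2x_j^2\le1/2$ therefore give $\Var(\|U\|)\le6$. Chebyshev's inequality completes the proof. \qed

\section{On Theorem \ref{th:up}}

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:pfup} derives the theorem from three lemmas proved in Section~\ref{sec:auxup}.

\subsection{Notation}\label{sec:not}

Recall that $W=W_1+W_2$ and $V=W_2^\circ$. By Assumption~\ref{as:het},
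\begin{equation}\label{eq:V}
\rank(W_1)\le r,\qquad\|W_2\|\le\sqrt D,\qquad\|V\|\le2\sqrt D,\qquad\|V\|_F^2\le rD.
\end{equation}
Let $X:=U+V$, which has zero diagonal. Let $q_e$ be the sum of $\pi_S$ over the triples $S\supset e$. Then $q_e\le1/2$ and $\sum_eq_e=3\tau$.

\subsection{Proof of Theorem \ref{th:up}}\label{sec:pfup}

Suppose that $\|U\|\le C_0\sqrt D$, which has probability at least $1-6/D$. Then $\|A-W_1\|=\|U+W_2\|\le\eta$. By Weyl's inequality for singular values, $A$ has at most $\rank(W_1)\le r$ singular values above $\eta$. Consequently,
\[
\widehat U-(A-W_1)=W_1-\widehat\Pi A
\]
has rank at most $2r$. Moreover, $\|\widehat U\|\le\eta$ and $T(A-W_1)=T(X)$. Lemma~\ref{lm:stab} yields
\[
|\widehat\tau-T(X)|\le16r\eta^3\lesssim rD^{3/2}.
\]
By Lemmas~\ref{lm:mean} and~\ref{lm:var} and Chebyshev's inequality, with probability at least $1-\varepsilon$,
\[
|T(X)-\widetilde\tau|\lesssim rD^{3/2}+\sqrt{rD\tau}+\varepsilon^{-1/2}\sqrt{rD^3+\tau}.
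\]
Together with the bounds on $\widetilde\tau$ in Lemma~\ref{lm:mean}, this proves (i).

The size bound in (ii) is (i) with $\tau=0$. Next, $p\le1/4$ gives $\widetilde\tau\ge\tau/5$. If $\tau\ge C_2\varepsilon^{-1}rD^{3/2}$, the critical value and the error bound in (i) sum to at most $C_1(2/C_2+1/\sqrt{C_2})\tau$. This is less than $\tau/5$ when $C_2$ is large enough, so the test rejects on the event in (i). \qed

\subsection{Auxiliary lemmas}\label{sec:auxup}

\begin{Lemma}\label{lm:stab}
If $B$ and $B'$ are symmetric with $\|B\|,\|B'\|\le\eta$, then $|T(B)-T(B')|\le8\eta^3\rank(B-B')$.
\end{Lemma}
\begin{proof}
Setting the diagonal to zero at most doubles the operator norm and the nuclear norm. Telescoping the difference of cubes and using $|\tr(MM')|\le\|M\|\|M'\|_*$, we get
\[
|T(B)-T(B')|\le\tfrac16\cdot3(2\eta)^2\cdot2\|B-B'\|_*.
\]
Finally, $\|B-B'\|_*\le2\eta\rank(B-B')$.
\end{proof}

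\begin{Lemma}\label{lm:mean}
Let Assumptions~\ref{as:deg}--\ref{as:range} hold. Then $(1-2p)(1-p)^3\tau\le\widetilde\tau\le\tau$ and $|\E[T(X)]-\widetilde\tau|\le\sqrt{rD\tau}+rD^{3/2}$.
\end{Lemma}
\begin{proof}
Fix a triple $S$ with pairs $e,f,g$. Every other set contains at most one of these pairs, so $A_e,A_f,A_g$ are independent given $Z_S$. Moreover,
\[
\E[U_e\mid Z_S]=\beta_e(Z_S-\pi_S),\qquad\beta_e:=\frac{1-W_e}{1-\pi_S}\in[1-p,1].
\]
It follows that
\[
\Cov(A_e,A_f)=\beta_e\beta_f\pi_S(1-\pi_S)\in[0,\pi_S],\qquad\E[U_eU_fU_g]=\beta_e\beta_f\beta_g\pi_S(1-\pi_S)(1-2\pi_S).
\]
Since $\pi_S\le p$ and $\beta_e(1-\pi_S)\ge1-p$, summing over $S$ proves the first claim. Expanding $\E[X_eX_fX_g]$ gives
\[
|\E[T(X)]-\widetilde\tau|\le\sum_e|V_e|q_e+\tfrac16|\tr(V^3)|.
\]
The second claim follows from the Cauchy--Schwarz inequality, the bounds $\sum_eV_e^2\le rD/2$ and $\sum_eq_e^2\le3\tau/2$, and \eqref{eq:V}.
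\end{proof}

\begin{Lemma}\label{lm:var}
Let Assumptions~\ref{as:deg}--\ref{as:range} hold. Then $\Var(T(X))\lesssim rD^3+\tau$.
\end{Lemma}
\begin{proof}
Let $A^S$ be $A$ with all links inside $S$ added. For Bernoulli variables, the Efron--Stein inequality reads
\begin{equation}\label{eq:ES}
\Var(g(A))\le\sum_S\pi_S\,\E\big[(g(A^S)-g(A))^2\big]
\end{equation}
for every function $g$. We apply it twice. Let $M:=X^2$ and $\Gamma_{ij}:=\E[X_{ij}^2]\le W_{ij}+V_{ij}^2$.

First, adding the links of $S$ changes $T(X)$ by at most
\[
\sum_{e\subseteq S}|M_e|+\one\{|S|=3\}\Big(1+\sum_{e\subseteq S}|X_e|\Big).
\]
Hence, by \eqref{eq:ES}, \eqref{eq:sumpi}, and \eqref{eq:V},
\begin{equation}\label{eq:varT}
\Var(T(X))\lesssim\sum_eW_e\E[M_e^2]+\tau+\sum_eq_e\Gamma_e\lesssim\sum_eW_e\E[M_e^2]+\tau+rD.
\end{equation}

Second, fix $i\ne k$, so that $M_{ik}=\sum_{j\ne i,k}X_{ij}X_{jk}$. Adding the links of $S$ changes $M_{ik}$ by at most
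\[
\sum_{j\ne i,k}\Big(\one\{i,j\in S\}|X_{jk}|+\one\{j,k\in S\}|X_{ij}|+\one\{S=\{i,j,k\}\}\Big),
\]
and at most three of these terms are nonzero. Thus \eqref{eq:ES} and \eqref{eq:sumpi} give
\[
\Var(M_{ik})\lesssim(W\Gamma)_{ik}+(\Gamma W)_{ik}+q_{ik}.
\]
The covariance bound in the proof of Lemma~\ref{lm:mean} gives $|\E[M_{ik}]|\le|(V^2)_{ik}|+q_{ik}$. Since the entries of $W^2$ are at most $D$, we obtain
\[
\sum_eW_e\E[M_e^2]\lesssim\tr(W^2\Gamma)+\|V^2\|_F^2+\tau\lesssim\tr(W^3)+rD^2+\tau.
\]
Finally, $|\lambda_j|\le D$ by Assumption~\ref{as:deg}, so $|\lambda_j|^3\le D^3\min\{1,\lambda_j^2/D\}$ and $\tr(W^3)\le rD^3$. Substituting in \eqref{eq:varT} completes the proof.
\end{proof}

\section{On Theorem \ref{th:low}}

Section~\ref{sec:con} constructs two priors. Section~\ref{sec:pflow} derives the theorem from the auxiliary lemmas of Section~\ref{sec:auxlow}, which use the technical lemmas of Section~\ref{sec:tech}. Throughout, Assumption~\ref{as:range} holds and $n$ is sufficiently large.

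\subsection{Construction}\label{sec:con}

\paragraph{Parameters.} Let $c_2:=1/2000$, $c_1:=\min\{c_2/4,\varepsilon/10\}$, and $K:=\lceil\log_2r\rceil$. Define
\begin{gather*}
h:=c_1\min\Big\{\frac rK,\frac{np}{K\log n},\frac n{\sqrt D}\Big\},\qquad
m:=\min\Big\{n,\Big\lceil\max\Big\{\frac Dp,\frac{D^{3/2}}{K\log n}\Big\}\Big\rceil\Big\},\\
\bar s:=c_2\min\Big\{\frac D{K\log n},\frac m{\sqrt D}\Big\},\qquad L:=\lceil h/\bar s\rceil,\qquad s:=h/L\le\bar s.
\end{gather*}
Since $\lfloor n/m\rfloor\ge n/(2m)$, we have
\[
\lfloor n/m\rfloor\,\bar s\ge\frac{c_2}4\min\Big\{\frac{np}{K\log n},\frac n{\sqrt D}\Big\}\ge h,
\]
so $Lm\le n$. Also, $m\ge D/p$ and $D\ge\log^3n$ give $\bar s\ge1$, so $L\le1+c_1r$. Fix $L$ disjoint blocks of $m$ agents. Links will occur only within blocks, and all pairs and triples below lie within a block. Set
\[
\rho:=\frac D{2m},\qquad\kappa:=\frac{\rho}{\sqrt{8D}},\qquad q:=s\kappa^3,\qquad\alpha:=n^{-5}.
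\]
Then $\kappa^2=\rho/(16m)=D/(32m^2)$ and $s\kappa\le1$. It follows that
\begin{equation}\label{eq:par}
2\rho\le p,\qquad\alpha\le\kappa\le\frac\rho8,\qquad mq\le\frac\rho{16},\qquad q\le sK\kappa^2\le\frac{c_2\rho^2}{8\log n}.
\end{equation}

\paragraph{Marks.} We use three kinds of marks $z$. Each has an associated array $(\delta_e(z))$.
\begin{enumerate}[(i)]
\item A \emph{trait} consists of a block, a strength $u\in[-1,1]$, and signs $v\in\{-1,1\}^m$. It has $\delta_{ij}=\kappa uv_iv_j$ on that block and $\delta_{ij}=0$ elsewhere.
\item A \emph{degree shock} consists of an agent $i$ in a block and a number $a\in\{-\alpha,\alpha\}$. It has $\delta_e=a\one\{i\in e\}$.
\item A \emph{triangle} is a triple $S$. It has $\delta_e=0$ for all $e$.
\end{enumerate}
For a finite multiset $\xi$ of marks, define
\[
\Lambda_e(\xi):=\rho-\sum_{z\in\xi}\log(1-\delta_e(z)).
\]
Given $\xi$, let $G$ have independent links with probabilities $1-\exp(-\max\{\Lambda_e(\xi),0\})$. Let $A$ be the union of $G$ and the triangles in $\xi$. We call $\xi$ \emph{good} if $\Lambda_e(\xi)\in[\rho/2,3\rho/2]$ for all $e$.

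\paragraph{Priors.} Let $\nu_0,\nu_1$ be the measures of Lemma~\ref{lm:moments}. We define two finite measures on marks.
\begin{itemize}
\item Under $\mu_0$, each block has traits with $u$ distributed according to the measure $s\nu_0$ and with $v$ uniform. Each agent in a block has degree shocks $\pm\alpha$ with masses
\[
\omega_\pm:=\frac q{2\alpha^2}\Big(1\pm\frac{(m-2)\alpha}2\Big).
\]
There are no triangles.
\item Under $\mu_1$, each block has traits with $s\nu_1$ in place of $s\nu_0$. Each triangle has mass $q$. There are no degree shocks.
\end{itemize}
The total mass of $\mu_0+\mu_1$ is at most $nq\alpha^{-2}+hK^3+n^3q\le2n^{11}$. For $t\in[0,1]$, let $\xi_t$ be a Poisson process with intensity $\mu_t:=(1-t)\mu_0+t\mu_1$, and let $\mathbb P_t$ be the resulting law of $A$.

For $b\in\{0,1\}$, condition on the traits and degree shocks of $\xi_b$. Then $A$ follows model~\eqref{eq:model} with a parameter that we denote by $\pi^b$. Under $\pi^0$, no triple meets. Under $\pi^1$, each triple within a block meets with probability $1-e^{-q}$.

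\subsection{Proof of Theorem \ref{th:low}}\label{sec:pflow}

The parameter $\pi^0$ has $\tau=0$. The parameter $\pi^1$ has $\tau$ equal to the nonrandom number
\[
\tau_1:=L\binom m3(1-e^{-q})\ge\frac{Lm^3q}{24}=\frac h{24}\Big(\frac D{32}\Big)^{3/2}.
\]
Let $\tau_0\le\tau_1$ and let $\phi$ be any test. Averaging over the priors, the sum of its two worst-case errors is at least
\[
1-\big|\E_{\mathbb P_1}[\phi]-\E_{\mathbb P_0}[\phi]\big|-\Pr(\pi^0\notin\Theta)-\Pr(\pi^1\notin\Theta).
\]
By Lemmas~\ref{lm:member} and~\ref{lm:tv}, this is at least $1-5c_1-11/n\ge1-\varepsilon$. Since $K\lesssim\log r$, the definition of $h$ gives the range of $\tau_0$ stated in the theorem. \qed

\subsection{Auxiliary lemmas}\label{sec:auxlow}

\begin{Lemma}\label{lm:good}
For all $t\in[0,1]$ and all $e$, we have $|\E[\Lambda_e(\xi_t)]-\rho|\le\rho/8$ and $\Var(\Lambda_e(\xi_t))\le12sK\kappa^2$. Moreover, $\xi_t$ is good with probability at least $1-n^{-19}$.
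\end{Lemma}
\begin{proof}
The variable $\Lambda_e(\xi_t)-\rho$ is compound Poisson with jumps $-\log(1-\delta_e)$. For $|\delta|\le1/2$, we have $|\log(1-\delta)+\delta|\le\delta^2$ and $|\log(1-\delta)|\le2|\delta|$. By construction,
\begin{equation}\label{eq:omega}
2(\omega_+-\omega_-)\alpha=(m-2)q,\qquad(\omega_++\omega_-)\alpha^2=q.
\end{equation}
Traits contribute nothing to $\int\delta_e\,d\mu_t$, because $v$ is uniform. By Lemma~\ref{lm:moments} and \eqref{eq:omega},
\[
\Big|\int\delta_e\,d\mu_t\Big|\le(m-2)q,\qquad\int\delta_e^2\,d\mu_t\le sK\kappa^2+2q.
\]
The bounds on the mean and variance now follow from \eqref{eq:par}. The jumps are at most $2\kappa$ in absolute value, so Bernstein's inequality for compound Poisson variables gives
\[
\Pr\Big(|\Lambda_e-\E[\Lambda_e]|>\frac\rho4\Big)\le2\exp\Big(-\frac{\rho^2/16}{24sK\kappa^2+\kappa\rho/3}\Big)\le2\exp\Big(-\frac1{48c_2/\log n+2/\sqrt D}\Big).
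\]
Since $D\ge\log^3n$, the right-hand side is at most $2n^{-21}$. A union bound over pairs concludes.
\end{proof}

\begin{Lemma}\label{lm:member}
For $b\in\{0,1\}$, $\Pr(\pi^b\notin\Theta)\le2c_1+n^{-19}$.
\end{Lemma}
\begin{proof}
Suppose that $\xi_b$ is good. The link probabilities under $\pi^b$ are
\[
W_e=1-\exp\big(-\Lambda_e-b(m-2)q\big)\le2\rho=D/m\le p,
\]
so Assumption~\ref{as:deg} holds. Let $\bar w:=1-\exp(-\E[\Lambda_e]-b(m-2)q)$, which does not depend on $e$ and lies in $[0,2\rho]$. Let $B$ equal $\bar w$ on each block, including the diagonal, and zero elsewhere. Then $\rank(B)\le L$ and $|W_e-\bar w|\le|\Lambda_e-\E[\Lambda_e]|$. By \eqref{eq:erank},
\[
r_D(W)\le L+\frac{Lm(2\rho)^2}D+\Delta\le\frac54L+\Delta,\qquad\Delta:=\frac2D\sum_e(\Lambda_e-\E[\Lambda_e])^2.
\]
Lemma~\ref{lm:good} gives $\E[\Delta]\le12Lm^2sK\kappa^2/D\le hK/2\le c_1r/2$. Hence $\Delta\le r/4$ except with probability at most $2c_1$. In that case, since $r\ge2$,
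\[
r_D(W)\le\tfrac54(1+c_1r)+\tfrac14r\le r.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lm:tv}
For every test $\phi$, $|\E_{\mathbb P_1}[\phi]-\E_{\mathbb P_0}[\phi]|\le c_1+9/n$.
\end{Lemma}
\begin{proof}
Let $F(\xi):=\E[\phi(A)\mid\xi]\in[0,1]$, and write $\xi+z$ for $\xi$ with the mark $z$ added. Denote by $|\mu_t|$ the total mass of $\mu_t$. Differentiating the series
\[
\E[F(\xi_t)]=e^{-|\mu_t|}\sum_{k\ge0}\frac1{k!}\int F(\{z_1,\dots,z_k\})\,d\mu_t^{\otimes k}
\]
term by term gives the perturbation formula \citep[Chapter~19]{LP}
\begin{equation}\label{eq:perturb}
\frac d{dt}\E[F(\xi_t)]=-\E\int\big(F(\xi_t+z)-F(\xi_t)\big)\,(\mu_0-\mu_1)(dz).
\end{equation}
By Lemma~\ref{lm:good}, configurations that are not good contribute at most $2n^{11}n^{-19}\le1/n$. It therefore suffices to bound the integral in \eqref{eq:perturb} by $c_1+8/n$ for each fixed good $\xi$.

\medskip\noindent\emph{Step 1: the effect of one mark.} Given $\xi$, the links $G_e$ are independent with means $\gamma_e:=1-e^{-\Lambda_e}$. Put $Y_e:=G_e/\gamma_e-1$ and $Y_H:=\prod_{e\in H}Y_e$ for a set of pairs $H$. The $Y_e$ are independent, with
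\[
\E[Y_e]=0,\qquad\E|Y_e|\le2,\qquad\E[Y_e^2]=\frac1{e^{\Lambda_e}-1}\le\frac2\rho.
\]
Adding a trait or a degree shock $z$ keeps every $\Lambda_e$ positive, because $2\kappa<\rho/2$. It changes $\gamma_e$ to $\gamma_e+\delta_e(z)(1-\gamma_e)$. The new law of $G$ thus has likelihood ratio
\[
\ell_z:=\prod_e(1+\delta_e(z)Y_e)
\]
with respect to the old one. Adding a triangle $S$ has the same effect on $A$ as forcing its three links in $G$, which has likelihood ratio $\ell_S:=\prod_{e\subset S}(1+Y_e)$. The triangles already in $\xi$ are the same on both sides. The integral in \eqref{eq:perturb} is therefore at most $\E|\Psi|$ in absolute value, where
\[
\Psi:=\int(\ell_z-1)\,(\mu_0-\mu_1)(dz).
\]

\noindent\emph{Step 2: cancellation.} Let $\Sigma_1$, $\Sigma_2$, and $\Sigma_3$ be the sums of $Y_H$ over single edges, paths with two edges, and triangles, respectively. An edge lies in $m-2$ triangles, and a path with two edges lies in one. So triangle marks contribute
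\[
-q\big((m-2)\Sigma_1+\Sigma_2+\Sigma_3\big)
\]
to $\Psi$. By \eqref{eq:omega}, degree shocks contribute $q((m-2)\Sigma_1+\Sigma_2)+\Psi_1$, where $\Psi_1$ collects the stars with $j\ge3$ edges. Each such star has a coefficient of absolute value at most $q\alpha^{j-2}$.

Call $H$ \emph{even} if all its degrees are even. Averaging over $v$ eliminates all other $H$, so the traits of one block contribute
\[
s\sum_{H\text{ even},\,H\ne\emptyset}\kappa^{|H|}\Big(\int u^{|H|}\,d(\nu_0-\nu_1)\Big)Y_H,
\]
where $H$ ranges over that block. A nonempty even graph has at least three edges, and it has exactly three only if it is a triangle. By Lemma~\ref{lm:moments}, triangles have coefficient $s\kappa^3=q$, and the terms with $4\le|H|\le K+2$ vanish. Summing over blocks, traits contribute $q\Sigma_3+\Psi_2$, where $\Psi_2$ collects the terms with $|H|\ge K+3$. Altogether, $\Psi=\Psi_1+\Psi_2$.

\medskip\noindent\emph{Step 3: the remainders.} Since $2m\alpha\le1$ and $q\le1$,
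\[
\E|\Psi_1|\le\frac{nq}{\alpha^2}\sum_{j\ge3}\frac{(2m\alpha)^j}{j!}\le8nm^3\alpha\le\frac8n.
\]
Next, the $Y_H$ are orthogonal, $2\kappa^2/\rho=1/(8m)$, and $|\int u^j\,d(\nu_0-\nu_1)|\le K$ for all $j\ge2$. By Lemma~\ref{lm:even}, the part of $\Psi_2$ from one block has second moment at most
\[
s^2K^2\sum_{H\text{ even},\,|H|\ge K+3}(8m)^{-|H|}\le\sqrt2\,s^2K^24^{-(K+3)}\le s^2K^24^{-K}.
\]
Hence $\E|\Psi_2|\le LsK2^{-K}\le c_1r2^{-K}\le c_1$. Integrating \eqref{eq:perturb} over $t\in[0,1]$ proves the lemma.
\end{proof}

\subsection{Technical lemmas}\label{sec:tech}

\begin{Lemma}\label{lm:moments}
For every integer $K\ge1$, there are nonnegative measures $\nu_0,\nu_1$ on $[-1,1]$, with combined mass at most $K^3$, such that
\[
\int u^2\,d(\nu_0+\nu_1)=K\qquad\text{and}\qquad\int u^j\,d(\nu_0-\nu_1)=\one\{j=3\}\quad\text{for }2\le j\le K+2.
\]
\end{Lemma}
\begin{proof}
The interpolation formula of M.~Riesz \citep[Chapter~X]{Zygmund} states that every trigonometric polynomial $g$ of degree at most $K$ satisfies
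\[
g'(0)=\sum_{l=1}^{2K}w_lg(\theta_l),\qquad\theta_l:=\frac{(2l-1)\pi}{2K},\qquad w_l:=\frac{(-1)^{l+1}}{4K\sin^2(\theta_l/2)}.
\]
Taking $g(\theta)=\sin(K\theta)$ gives $\sum_l|w_l|=K$. Let $u_l:=\sin\theta_l$, so that $|u_l|\ge\sin(\pi/(2K))\ge1/K$. Place mass $|w_l|/u_l^2$ at $u_l$, in $\nu_0$ if $l$ is odd and in $\nu_1$ if $l$ is even. The mass bound and the first identity are immediate. The second identity is the interpolation formula for $g(\theta)=\sin^{j-2}\theta$.
\end{proof}

\begin{Lemma}\label{lm:even}
The even subgraphs $H$ of the complete graph on $m$ vertices satisfy $\sum_H(2m)^{-|H|}\le\sqrt2$.
\end{Lemma}
\begin{proof}
Let $v$ be uniform on $\{-1,1\}^m$ and let $g$ be an independent standard normal variable. The sum equals
\[
\E\prod_{i<j}\Big(1+\frac{v_iv_j}{2m}\Big)\le\E\exp\Big(\frac{(\sum_iv_i)^2}{4m}\Big)=\E\exp\Big(\frac{g\sum_iv_i}{\sqrt{2m}}\Big)\le\E\,e^{g^2/4}=\sqrt2.\qedhere
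\]
\end{proof}

\end{document}
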